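# Non-Azumaya maximal orders from one commutator

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Antieau and Chan says that, over a Japanese integral noetherian scheme with a regular point of codimension at least 3, every unramified central simple algebra of degree at least 2 contains a non-Azumaya maximal order. We give a short elementary proof. The order is explicit, a commutator identity shows that it is maximal, and a comparison of linear terms shows that it is not Azumaya. In a separate complement we show that the regular point is unnecessary.

## 1. Introduction

Let $X$ be an integral noetherian scheme with function field $K$, and let $A$ be a central simple $K$-algebra. An *order* on $X$ in $A$ is a coherent $\mathcal O_X$-subalgebra of the constant sheaf $A$ with generic stalk $A$. It is *maximal* if no order properly contains it. It is *Azumaya* if it is locally free and all its fibres are central simple.

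**Theorem 1.** *Suppose that $X$ has finite normalization and a regular point of codimension at least $3$. If $\deg A\ge 2$, then there is a maximal order on $X$ in $A$ that is not Azumaya.*

Japanese schemes have finite normalization by definition. So this contains the main theorem of Antieau and Chan [AC], which assumes that $X$ is Japanese and that the class of $A$ comes from $\operatorname{Br}(X)$.

### Previous results

Auslander and Goldman [AG2] proved that, on a regular scheme of dimension at most 2, every maximal order in an unramified algebra is Azumaya. They also proved that a reflexive module over a regular local ring is free if its endomorphism ring is free [AG1, Theorem 4.4]. This yields non-Azumaya maximal orders in matrix algebras in dimension at least 3. Antieau and Williams [AW] found an unramified division algebra on a smooth sixfold with no Azumaya maximal order.

The only argument I know for the general statement is that of [AC]. It treats matrix algebras and division algebras separately. For the latter it develops local cohomology, a reflexivity criterion and an Auslander–Buchsbaum formula on gerbes. It applies these to a twisted sheaf presented by two elements of an Azumaya order, and concludes by passing to an étale cover and quoting [AG1, Theorem 4.4].

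### What is new

The proof below treats all algebras at once. It uses no stacks, twisted sheaves, cohomology or purity. Antieau and Chan remark that their stacks could be replaced by modules over Azumaya algebras. The simplification here goes further, since it replaces both substantive steps of their argument.

* The reflexivity criterion, the Auslander–Buchsbaum formula and the analysis at primes of height one and two are replaced by a calculation with the identity $[x+za,\,y+zb]=z^2[a,b]$.
* The Auslander–Goldman freeness theorem is replaced by comparing the coefficients of $x,y,z$ in one matrix equation.

The new choice of elements also repairs a problem with the pair used in [AC]; see the remark at the end of Section 3. Section 4, which is not needed for Theorem 1, removes the regularity hypothesis.

### Sources of the ideas

The reduction to a local Azumaya order $\Lambda$, and the use of the endomorphism ring of the cokernel of a map $\Lambda\to\Lambda^2$, come from [AC]. Our map is the homogenization of the pair $(x+a,\,y+b)$ with which Ojanguren and Sridharan [OS] constructed non-free projective ideals of $D[x,y]$, for $D$ a noncommutative division ring. See [KPS] for the related bundles on $\mathbb P^2$. The comparison of coefficients is a local version of the usual computation of the endomorphisms of a Steiner bundle, as in [Br].

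## 2. Standard facts about orders

The following facts are well known; compare [Re, §§8, 10] and [Yu]. We include the proofs for completeness.

**(F1)** *If $\Lambda$ is Azumaya over a domain $S$ and $P\neq0$ is a finitely generated projective right $\Lambda$-module, then $\operatorname{End}_\Lambda(P)$ is Azumaya over $S$.*

This ring is $eM_r(\Lambda)e$ for a nonzero idempotent $e$. As an $S$-module it is a nonzero summand of $M_r(\Lambda)$, so it is projective of constant positive rank. Its fibres are nonzero corner rings of central simple algebras, so they are central simple.

**(F2)** *If $X$ has finite normalization, every order is contained in a maximal order. If $X$ is normal, every Azumaya order is maximal.*

Let $\widetilde{\mathcal O}$ be the integral closure of $\mathcal O_X$ in $K$. For an order $\mathcal B$, put
$$\mathcal B^\#=\{u\in A:\operatorname{Trd}(u\mathcal B)\subseteq\widetilde{\mathcal O}\}.$$
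The reduced trace form is nondegenerate, so $\mathcal B^\#\cong\mathcal Hom(\mathcal B,\widetilde{\mathcal O})$ is coherent. Sections of orders are integral and so have integral reduced trace. Hence every order containing $\mathcal B$ lies in $\mathcal B^\#$, and the ascending chain condition gives a maximal one. If $\mathcal B$ is Azumaya, its reduced trace form is perfect, so $\mathcal B^\#=\mathcal B$ when $X$ is normal.

**(F3)** *Orders exist, and for $p\in X$ every $\mathcal O_{X,p}$-order $\Gamma$ in $A$ is the stalk of an order on $X$.*

Let $\mathcal L\subseteq A$ be the $\mathcal O_X$-module generated by a finite set that spans $A$ over $K$. Then $\{u\in A:u\mathcal L\subseteq\mathcal L\}$ is an order: its formation commutes with localization, and it embeds in $\mathcal End(\mathcal L)$. If the finite set generates $\Gamma$ as an $\mathcal O_{X,p}$-module, the stalk at $p$ is $\{u:u\Gamma\subseteq\Gamma\}=\Gamma$.

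## 3. The proof

**Lemma 2.** *A central simple algebra of degree at least $2$ contains elements $a,b$ such that $[a,b]=ab-ba$ is invertible.*

*Proof.* Write the algebra as $M_r(D)$, with $D$ a division algebra. If $r=1$, any noncommuting pair works. For $r=2$ and $r=3$, use the matrix units:
$$[e_{12},\,e_{21}]=e_{11}-e_{22},\qquad [e_{12}+e_{23},\,e_{23}+e_{31}]=e_{13}+e_{21}-e_{32}.$$
Both commutators are signed permutation matrices. For larger $r$, take block sums of these pairs. ∎

Let $(R,\mathfrak m,k)$ be a regular local ring of dimension at least 3 with fraction field $K$, and let $x,y,z$ be part of a regular system of parameters. We use three properties [Ma, §§14, 16, 19]:

* $R$ is a normal domain;
* $x^i,y^i,z$ is a regular sequence for each $i\ge1$;
* $x,y,z$ are linearly independent in $\mathfrak m/\mathfrak m^2$.

Let $\Lambda$ be an Azumaya $R$-order in $A$, where $n=\deg A\geq2$. Then $\Lambda$ is free over $R$, and $\bar\Lambda=\Lambda/\mathfrak m\Lambda$ is central simple of degree $n$. Units of $\bar\Lambda$ lift to units of $\Lambda$ by Nakayama's lemma. So Lemma 2 gives $a,b\in\Lambda$ with $[a,b]\in\Lambda^\times$. Put
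$$f=x+za,\qquad g=y+zb,\qquad v=\binom fg\in\Lambda^2,\qquad E=\Lambda^2/v\Lambda .$$
Thus $E$ is a right $\Lambda$-module.

**Proposition 3.** *The ring $\Gamma=\operatorname{End}_\Lambda(E)$ is isomorphic, as an $R$-algebra, to a maximal order in $A$. It is not Azumaya.*

*Proof.* **Step 1: $\Gamma[1/t]$ is Azumaya for $t=x,y,z$.** We have
$$z^2=[a,b]^{-1}(fg-gf),\qquad x^2=(x-za)f+a^2z^2,\qquad y^2=(y-zb)g+b^2z^2 .$$
So the left ideal $\Lambda f+\Lambda g$ contains $z^2$, $x^2$ and $y^2$. In other words, for each $t\in\{x,y,z\}$ there is a row vector $\rho_t$ over $\Lambda$ with
$$\rho_t\,v=t^2 .$$
The map $w\mapsto vw$ therefore becomes split injective when $t$ is inverted. Hence $E[1/t]$ is projective over $\Lambda[1/t]$, and it has rank $n^2$ over $R[1/t]$.

Finite-dimensional $A$-modules are determined by their dimension, so $E_K=E\otimes_RK$ is isomorphic to $A$. We may thus identify $\operatorname{End}_A(E_K)$ with $A$. By (F1), the ring $\Gamma[1/t]=\operatorname{End}_{\Lambda[1/t]}(E[1/t])$ is an Azumaya $R[1/t]$-order in $A$.

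**Step 2: $E$ is torsion-free, and $E=E[1/x]\cap E[1/y]$ in $E_K$.** Suppose that $xu=vw$, with $u\in\Lambda^2$ and $w\in\Lambda$. Applying $\rho_y$ gives $y^2w\in x\Lambda$. Hence $w\in x\Lambda$, and cancelling $x$ gives $u\in v\Lambda$. So $E$ embeds in $E[1/x]$, which is torsion-free by Step 1.

Now let $e\in E[1/x]\cap E[1/y]$. For some $i\geq1$, the elements $x^ie$ and $y^ie$ are the classes of vectors $u,u'\in\Lambda^2$. Then
$$y^iu-x^iu'=vw\qquad\text{for some }w\in\Lambda .$$
Applying $\rho_z$ gives $z^2w\in(x^i,y^i)\Lambda$. Since $x^i,y^i,z$ is a regular sequence, $w=y^iw'+x^iw''$ with $w',w''\in\Lambda$. Thus $y^i(u-vw')\in x^i\Lambda^2$, and so $u-vw'\in x^i\Lambda^2$. This says that $x^ie\in x^iE$, so $e\in E$.

**Step 3: $\Gamma$ is a maximal order.** Since $E$ is finitely generated and torsion-free, $\Gamma=\{\gamma\in A:\gamma E\subseteq E\}$ is an order. Let $\Gamma'\supseteq\Gamma$ be another order. By Step 1 and (F2), $\Gamma'[1/t]=\Gamma[1/t]$ for $t=x,y$. So $\Gamma'$ preserves $E[1/x]$ and $E[1/y]$, and hence their intersection $E$. Therefore $\Gamma'=\Gamma$.

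**Step 4: $\Gamma$ is not Azumaya.** Each $\gamma\in\Gamma$ lifts to an endomorphism of the free module $\Lambda^2$ that preserves $v\Lambda$. This lift is a matrix $C=(c_{ij})\in M_2(\Lambda)$ with $Cv=vc$ for some $c\in\Lambda$. Written out, the equation is
$$\begin{aligned}
x\,c_{11}+y\,c_{12}+z\,(c_{11}a+c_{12}b)&=x\,c+z\,ac,\\
x\,c_{21}+y\,c_{22}+z\,(c_{21}a+c_{22}b)&=y\,c+z\,bc .
\end{aligned}$$
Compare the coefficients of $x$, $y$ and $z$ in $\mathfrak m\Lambda/\mathfrak m^2\Lambda=(\mathfrak m/\mathfrak m^2)\otimes_k\bar\Lambda$. We obtain
$$\bar C=\begin{pmatrix}\bar c&0\\0&\bar c\end{pmatrix},\qquad \bar c\,\bar a=\bar a\,\bar c .$$
Since $v\in\mathfrak m\Lambda^2$, we have $E/\mathfrak mE=\bar\Lambda^2$, and $\gamma$ acts on this space by $\bar C$. The element $\bar a$ is not central, so its centralizer has dimension less than $n^2$. Hence the image of the unital homomorphism
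$$\Gamma/\mathfrak m\Gamma\longrightarrow\operatorname{End}_k(\bar\Lambda^2)$$
has dimension less than $n^2$. If $\Gamma$ were Azumaya, then $\Gamma/\mathfrak m\Gamma$ would be simple of dimension $n^2$, and this homomorphism would be injective. So $\Gamma$ is not Azumaya. ∎

**Proof of Theorem 1.** Let $p$ be a regular point of codimension at least 3, and put $R=\mathcal O_{X,p}$. By (F3) and (F2), $A$ contains a maximal $R$-order. If that order is Azumaya, Proposition 3 produces another maximal order that is not. In either case there is a non-Azumaya maximal $R$-order $\Gamma$ in $A$.

By (F3) and (F2), there is a maximal order $\mathcal M$ on $X$ with $\mathcal M_p\supseteq\Gamma$. Since $\Gamma$ is maximal, $\mathcal M_p=\Gamma$. So $\mathcal M$ is not Azumaya. ∎

**Remark (the choice of $f$ and $g$).** The arXiv version of [AC] takes $f=t_1u+t_2$ and $g=t_3u'$, where $u,u'$ are noncommuting units and $(t_1,t_2,t_3)\subseteq\mathfrak m$ has height 3. It asserts that the cokernel is reflexive, but this fails for that pair. A prime $\mathfrak p$ minimal over $(t_3,\operatorname{Nrd}f)$ has height at most 2. In the fibre at $\mathfrak p$, the element $g$ vanishes and $f$ is a zero divisor. The injection $w\mapsto(fw,gw)$ therefore does not split over $R_{\mathfrak p}$, so its cokernel is not free there. But reflexive modules over a regular local ring of dimension at most 2 are free. For our pair, Step 1 excludes such primes.

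## 4. Complement: the regular point is unnecessary

The same computation gives a stronger theorem, at the cost of one deep input that was not used above. This is the existence of balanced big Cohen–Macaulay algebras ([HH] in equal characteristic, [An] in general):

> Every noetherian local ring $(R,\mathfrak m)$ has a commutative algebra $B$ such that $\mathfrak mB\ne B$ and every system of parameters of $R$ is a regular sequence on $B$.

**Theorem 4.** *Let $X$ be an integral noetherian scheme with finite normalization and $\dim X\ge3$. Every central simple $K$-algebra $A$ of degree $n\ge2$ contains a non-Azumaya maximal order on $X$.*

*Proof.* Choose a maximal order $\mathcal A$. We may assume that it is Azumaya. The order $\widetilde{\mathcal O}\mathcal A$ equals $\mathcal A$ by maximality, so $\widetilde{\mathcal O}$ lies in the centre $\mathcal O_X$ of $\mathcal A$. Thus $X$ is normal.

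Choose $p$ such that $R=\mathcal O_{X,p}$ has dimension 3. Put $\Lambda=\mathcal A_p$, let $x,y,z$ be a system of parameters of $R$, and define $a,b,v,E$ as before. Step 1 holds unchanged. Let $\Gamma$ be a maximal $R$-order containing the image of $\operatorname{End}_\Lambda(E)$ in $A$. By (F2),
$$\Gamma[1/t]=\operatorname{End}_{\Lambda[1/t]}(E[1/t])\qquad(t=x,y).$$
As in the proof of Theorem 1, it suffices to show that $\Gamma$ is not Azumaya.

Take $B$ as above, and put $\Lambda_B=\Lambda\otimes_RB$ and $E_B=E\otimes_RB$. The sequence $x^i,y^i,z$ is regular on $B$ in every order. The first calculation of Step 2, and the same calculation with $x$ and $y$ exchanged, show that $x$ and $y$ are nonzerodivisors on $E_B$. The second calculation then gives
$$E_B=E_B[1/x]\cap E_B[1/y]\quad\text{in }E_B[1/xy].$$
The ring $\Gamma$ acts $\Lambda_B$-linearly on $E_B[1/xy]$ and preserves $E_B[1/x]$ and $E_B[1/y]$. So it acts on $E_B$.

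Let $F$ be the residue field of a maximal ideal of $B$ containing $\mathfrak mB$. By regularity of the sequence, the coefficients of any relation $x\lambda_1+y\lambda_2+z\lambda_3=0$ in $\Lambda_B$ lie in $(x,y,z)\Lambda_B$. They therefore vanish in $\Lambda\otimes_RF$, and the comparison of coefficients in Step 4 remains valid. It shows that $\Gamma\otimes_RF$ acts on
$$E_B\otimes_BF=(\Lambda\otimes_RF)^2$$
through the centralizer of $a\otimes1$, which has dimension less than $n^2$ over $F$. Hence $\Gamma\otimes_RF$ is not simple of dimension $n^2$, and $\Gamma$ is not Azumaya. ∎

The bound $\dim X\geq 3$ is sharp, by the theorem of Auslander and Goldman recalled in the introduction.
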